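\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\MA}{MA}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}_\theta}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Complex Monge-Amp\`ere capacity, Sobolev inequality and Diameter Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the K\"ahler metrics that satisfy a uniform Sobolev inequality in terms of their volume forms. For metrics of bounded energy in a fixed class, such an inequality holds with some exponent if and only if the volume forms are uniformly dominated by a power, larger than one, of the Monge-Amp\`ere capacity. Both implications have versions that are uniform in the manifold and the class, with optimal exponents. Secondly, among the metrics whose volume form is bounded by a multiple of a given density, we identify the worst Faber-Krahn function with the capacity profile of that density. We obtain bounds for the Green's function and the diameter beyond the known Orlicz conditions. For example, volume forms bounded by $\prod|\sigma_j|^{-2}(-\log|\sigma_j|^2)^{-p}$ along a simple normal crossing divisor give a uniform diameter bound exactly when $p>2$, in every dimension.
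\end{abstract}

\tableofcontents

\section{Introduction}

There are two classical proofs of the $L^\infty$ estimate for the complex Monge-Amp\`ere equation (CMA) on a compact K\"ahler manifold. Yau's proof \cite{Ya} uses a Sobolev inequality. Ko{\l}odziej's proof \cite{Ko98} uses an inequality between volume and the capacity of Bedford-Taylor \cite{BT}. The second proof was extended to degenerate classes in \cite{EGZ,BEGZ}.

More recently, the Sobolev inequality has become a conclusion of the theory. Diameter bounds for solutions of the CMA were found by Fu-Guo-Song \cite{FGS} and Y. Li \cite{Li}. Using the auxiliary equations of Guo-Phong-Tong \cite{GPT}, Guo-Phong-Sturm \cite{GPS} and Guo-Phong-Song-Sturm \cite{GPSS1,GPSS2,GPSS3} then bounded the Green's function, the diameter and the Sobolev constant of a K\"ahler metric with no curvature assumption. In its final form their theory requires a bound for the volume density in $L(\log L)^p$ with $p>n$. Further results of this type are due to Guedj-Guenancia-Zeriahi \cite{GGZ}, Guedj-T\^o \cite{GT} and Vu \cite{Vu}. Our starting point is the work of L. Zhang and Z. Zhang \cite{ZZ}, which treats general Orlicz spaces.

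These integrability conditions are sufficient, but they cannot be necessary. An Orlicz norm sees only the distribution function of the density, and does not see where the mass lies. In this paper we give a necessary and sufficient condition. It turns out that the hypotheses of Yau and of Ko{\l}odziej are equivalent, up to a change of exponent.

We begin with the set-up. Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge1$, and write $dd^c=\sqrt{-1}\partial\bar\partial$. Let $\theta$ be a smooth closed real $(1,1)$-form in a K\"ahler class. Put
$$\MA_\theta(u)=\frac{(\theta+dd^cu)^n}{\int_X\theta^n},\qquad \V=\sup\{u\in\Psh(\theta)\,|\,u\le0\},$$
and define the normalized capacity
$$\Ca_\theta(E)=\sup\Big\{\int_E\MA_\theta(w)\,\Big|\,w\in\Psh(\theta),\ \V-1\le w\le\V\Big\}.$$
If $\theta$ is K\"ahler, then $\V=0$. For a probability measure $\mu$ let
$$b_\theta(\mu)=\sup\Big\{\int_X(\V-u)\,d\mu\,\Big|\,u\in\Psh(\theta),\ \sup u=0\Big\}.$$

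For a K\"ahler metric $\omega=\theta+dd^c\varphi$, with $\sup\varphi=0$, we write
$$\mu_\omega=\MA_\theta(\varphi),\qquad \Delta f=\tr_\omega dd^cf,\qquad \E(f)=\int_X|\nabla f|^2d\mu_\omega,$$
where $|\nabla f|^2=\tr_\omega(\sqrt{-1}\partial f\wedge\bar\partial f)$. Lengths are normalized so that $|\nabla f|$ is the Riemannian norm of $df$. For $\nu>2$, the {\it Sobolev constant of dimension $\nu$} is the least number $S_\nu(\omega)\le\infty$ such that
\begin{equation}\label{Sob}
\|f-\bar f\|_{L^{2\nu/(\nu-2)}(\mu_\omega)}^2\le S_\nu(\omega)\cdot\E(f),\qquad \bar f=\int_Xf\,d\mu_\omega,
\end{equation}
for all $f\in W^{1,2}(X)$.

\subsection{Sobolev inequality and capacity}

\begin{theorem}[Main Theorem]\label{main}
Let $\omega=\theta+dd^c\varphi$ be a K\"ahler metric, with $\sup\varphi=0$.
\begin{itemize}
\item[(a)] Let $\nu>2n$. Assume that $b_\theta(\mu_\omega)\le b$ and that
\begin{equation}\label{power}
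\mu_\omega(U)^{1-\frac{2n}{\nu}}\le A\cdot\Ca_\theta(U)\quad\mbox{for all open }U.
\end{equation}
Then $S_\nu(\omega)\le C(n,\nu,A,b)$.
\item[(b)] Let $\nu>2$. Assume that $S_\nu(\omega)\le S$ and that $\int_X(\V-\varphi)\,d\mu_\omega\le b$. Then there is $C=C(n,\nu,S,b)$ such that $b_\theta(\mu_\omega)\le C$ and
\begin{equation}\label{converse}
\mu_\omega(U)^{1-\frac2\nu}\le C\cdot\Ca_\theta(U)\quad\mbox{for all open }U.
\end{equation}
\end{itemize}
\end{theorem}

The constants depend neither on $X$ nor on $\theta$. If $\theta$ is a fixed K\"ahler form, the bound on $b_\theta$ in (a) follows from (\ref{power}), by Lemma \ref{b-bound}. Thus, for a family of metrics in a fixed class with bounded energy $\int(-\varphi)d\mu_\omega$, a uniform Sobolev inequality of some dimension is equivalent to a uniform bound $\mu_\omega\le A\Ca^{1+\delta}$ for some $\delta>0$. This is the condition used in \cite{EGZ} for the $L^\infty$ estimate.

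In particular, the existence of a Sobolev inequality passes from one metric to others through the volume form.

\begin{corollary}\label{transfer}
Let $\omega_1$ and $\omega$ be cohomologous K\"ahler metrics, with $\omega^n=F\omega_1^n$. Assume that $S_\nu(\omega_1)\le S$ and $\|F\|_{L^p(\mu_{\omega_1})}\le K$ for some $p>\nu/2$. Then
$$S_{\nu'}(\omega)+\diam(X,\omega)\le C(n,\nu,p,S,K),\qquad \nu'=\frac{2n\nu(p-1)}{2p-\nu}.$$
\end{corollary}

No coordinate charts, curvature or $\alpha$-invariant of $\omega_1$ enter this bound. The corresponding bound for the potential goes back to Yau; see \cite{GL} for its relation to Ko{\l}odziej's estimate. Example \ref{endpoint} shows that the corollary fails at $p=\nu/2$, for every $\nu>2$ with $\nu\ge2n$. Hence the exponent in (\ref{converse}) is optimal in this range.

The exponent in (\ref{power}) is optimal in a stronger sense: it is optimal for each density separately. Define the {\it Faber-Krahn function} of $\omega$, for $0<v\le\frac12$, by
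$$\kappa_\omega(v)=\sup\Big\{\frac{\int_Xf^2d\mu_\omega}{\E(f)}\,\Big|\,f\ge0\mbox{ Lipschitz},\ 0<\mu_\omega\{f>0\}\le v\Big\}.$$
Its reciprocal is the infimum of the first Dirichlet eigenvalues of open sets of measure at most $v$. Fix a K\"ahler metric $\omega_0$ and an integrable, lower semicontinuous function $F:X\to[1,\infty]$. Put $\mu=F\mu_{\omega_0}$ and
\begin{align*}
\K(\mu,K)&=\{\omega\in[\omega_0]\mbox{ K\"ahler}\,|\,\mu_\omega\le K\mu\},\\
h_\mu(v)&=\sup\Big\{\Big(\frac{\mu(U)}{\Ca_{\omega_0}(U)}\Big)^{1/n}\,\Big|\,U\mbox{ open},\ 0<\mu(U)\le v\Big\}.
\end{align*}

\begin{theorem}\label{every}
There are $c>0$ and $K_0\ge4$, depending only on $(X,\omega_0)$, such that the following hold for every such $\mu$ and every $K\ge K_0$.
\begin{itemize}
\item[(a)] For $0<v\le\frac12$,
\begin{equation}\label{lower}
\sup_{\omega\in\K(\mu,K)}\kappa_\omega(v)\ge c\cdot h_\mu(v).
\end{equation}
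If $\int_0^{1/2}h_\mu(v)\frac{dv}v<\infty$, the supremum is also at most $C\cdot h_\mu(v)$, with $C$ independent of $v$.
\item[(b)] Let $\nu>2n$. Then $S_\nu$ is bounded on $\K(\mu,K)$ if and only if there is $A$ such that $\mu(U)^{1-2n/\nu}\le A\Ca_{\omega_0}(U)$ for all open $U$.
\end{itemize}
Moreover, the Green's functions are uniformly bounded below on $\K(\mu,K)$ for every $K$ if and only if the potentials $\varphi$ are uniformly bounded on $\K(\mu,K)$ for every $K$.
\end{theorem}

\subsection{Geometric estimates of K\"ahler metrics}

Theorem \ref{main}(a) is a special case of an estimate for general capacity inequalities. Let $h:(0,1]\to(0,\infty)$ be nondecreasing. We call a probability measure $\mu$ of full support {\it $h$-dominated} if
\begin{equation}\label{dominated}
\mu(U)\le h(\mu(U))^n\cdot\Ca_\theta(U)\quad\mbox{for all nonempty open }U.
\end{equation}
We use the two integrability conditions
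\begin{equation}\label{I1}
\int_0^1h(v)\,\frac{dv}v<\infty
\end{equation}
and
\begin{equation}\label{I2}
\int_0^1\sqrt{h(v)}\,\frac{dv}v<\infty .
\end{equation}
The Green's function $G_x$ is normalized by $\int G_xd\mu_\omega=0$ and $f(x)-\bar f=\int G_x(-\Delta f)d\mu_\omega$.

\begin{theorem}\label{geometry}
Assume that $\mu_\omega$ is $h$-dominated, that $b_\theta(\mu_\omega)\le b$, and that {\rm(\ref{I1})} holds. Then there is $C=C(h,b)$ such that
\begin{equation}\label{FK}
\kappa_\omega(v)\le C\cdot h(v),\qquad 0<v\le\tfrac12,
\end{equation}
and $G_x\ge-C$ for all $x$. If {\rm(\ref{I2})} holds, then also
$$\int_X|\nabla G_x|\,d\mu_\omega\le C,\qquad\diam(X,\omega)\le C,$$
and every geodesic ball with $v=\mu_\omega(B_r(x))\le\frac12$ satisfies
$$r\le C\int_0^{2v}\sqrt{h(t)}\,\frac{dt}t .$$
\end{theorem}

This contains the diameter bound of \cite[Theorem 1.4]{ZZ}; see Example \ref{Orlicz}. It also applies to much more singular volume forms. Let $D=\sum D_j\ne0$ be a simple normal crossing divisor. Choose defining sections $\sigma_j$ and Hermitian metrics with $|\sigma_j|<1$. For $p>1$ put
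\begin{equation}\label{logvolume}
\mu_p=\frac{c_p\cdot\mu_{\omega_0}}{\prod_j|\sigma_j|^2\,(-\log|\sigma_j|^2)^p},
\end{equation}
where $c_p$ is chosen so that $\mu_p\ge\mu_{\omega_0}$.

\begin{theorem}\label{divisor}
For $K$ sufficiently large, the diameter is bounded on $\K(\mu_p,K)$ if and only if $p>2$. In that case put $\nu_p=2n(p-1)/(p-2)$. Then $S_\nu$ is bounded on $\K(\mu_p,K)$ for $\nu>\nu_p$ and is not bounded for $\nu<\nu_p$. If $D$ is smooth, it is also bounded for $\nu=\nu_p$.
\end{theorem}

The density of $\mu_p$ belongs to $L(\log L)^n$ only when $p>n+1$. So the range $2<p\le n+1$ lies outside the Orlicz conditions above. For $n\ge2$ this range contains the Weil-Petersson growth rate $p=3$. The threshold $p=2$ was found for the potential by Di Nezza-Lu \cite{DL}.

Our proofs draw on several earlier ideas. For $n=1$, Theorem \ref{main} is essentially Maz'ya's capacity criterion \cite{Ma}, and we use his truncation method. Comparison with an auxiliary CMA comes from \cite{GPT,GPS}, and the exponential term in our auxiliary equation is modelled on Berman \cite{Be}. Fukushima-Okada \cite{FO} related the Bedford-Taylor capacity to Dirichlet forms. Theorem \ref{every} is in the spirit of Lions' formula for the Monge-Amp\`ere eigenvalue as an infimum of linear eigenvalues \cite{Lio,BZ}. The new steps are Propositions \ref{key} and \ref{trap}. They use one auxiliary equation in two ways: first its solution is a barrier, and then it is the metric itself.

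\begin{remark}
We characterize the Sobolev inequality, and not the diameter bound. Condition (\ref{I2}) is only shown to be sufficient for the latter. We also leave open whether the upper bound in Theorem \ref{every}(a) holds without the integrability assumption.
\end{remark}

\section{Preliminary results}

\subsection{Capacity}

We recall some facts from \cite{BT,Ko98,Ko03,GZ,BEGZ}. Since the class of $\theta$ is K\"ahler, $\V$ is continuous \cite{Be}. For bounded $u\in\Psh(\theta)$, $t\ge0$ and $0<r\le1$,
\begin{equation}\label{sublevel}
r^n\cdot\Ca_\theta\{u<\V-t-r\}\le\int_{\{u<\V-t\}}\MA_\theta(u).
\end{equation}
Indeed, if $w$ is a competitor for the capacity, the set $\{u<(1-r)\V+rw-t\}$ lies between these two sets, and the comparison principle applies to it.

If $\theta$ is K\"ahler, the Chern-Levine-Nirenberg inequality \cite{GZ} gives
\begin{equation}\label{CLN}
\Ca_\theta\{u<-t\}\le\frac{b_\theta(\mu_\theta)+n}{t},\qquad u\in\Psh(\theta),\ \sup u=0,\ t>0.
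\end{equation}

Let $W$ be a coordinate ball or polydisc and let $W'\Subset W$. The Bedford-Taylor capacity $\Ca(E,W)$ is the supremum of $\int_E(dd^cw)^n$ over psh functions $-1\le w\le0$ on $W$. For open $E\subset W'$ and any $m>0$,
\begin{equation}\label{local}
\Ca(E,W)\le C\cdot\Ca_{\omega_0}(E),\qquad \vol(E)\le C_m\cdot\Ca(E,W)^m ,
\end{equation}
with constants independent of $E$.

\begin{lemma}\label{compare}
If $\V-M\le\varphi\le\V$, then
$$(1+M)^{-n}\Ca_\omega\le\Ca_\theta\le(1+M)^n\Ca_\omega.$$
\end{lemma}
\begin{proof}
Let $w$ be a competitor for $\Ca_\theta$. Then $u=(w-\varphi-M)/(1+M)$ is a competitor for $\Ca_\omega$, and $\omega+dd^cu\ge(\theta+dd^cw)/(1+M)$. Conversely, let $u$ be a competitor for $\Ca_\omega$. Then $w=(\varphi+u+M\V)/(1+M)$ is a competitor for $\Ca_\theta$, and $\theta+dd^cw\ge(\omega+dd^cu)/(1+M)$.
\end{proof}

\begin{lemma}\label{b-bound}
Let $\theta$ be K\"ahler and let $\mu$ be $h$-dominated, where $h$ satisfies {\rm(\ref{I1})}. Then $b_\theta(\mu)$ is bounded in terms of $n$, $h$ and an upper bound for $b_\theta(\mu_\theta)$.
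\end{lemma}
\begin{proof}
Let $\sup u=0$. Put $m(t)=\mu\{u<-t\}$, $b_0=b_\theta(\mu_\theta)+n$ and $b_1=b_0h(1)^n$. By (\ref{dominated}) and (\ref{CLN}) we have $m(t)\le b_1/t$. Using these inequalities again gives $m(t)\le h(b_1/t)^nb_0/t$ for $t\ge b_1$. Hence
$$\int_X(-u)d\mu=\int_0^\infty m(t)dt\le b_1+b_0\int_0^1h(v)^n\frac{dv}v.$$
The last integral is finite because $h^n\le h(1)^{n-1}h$.
\end{proof}

\subsection{Faber-Krahn function}

Let $w>0$ be smooth and $f$ Lipschitz. Expanding $\int w^2|\nabla(f/w)|^2d\mu_\omega\ge0$ gives Hardy's inequality
\begin{equation}\label{Hardy}
\int_Xf^2\,\frac{-\Delta w}{w}\,d\mu_\omega\le\E(f).
\end{equation}
For Lipschitz $f\ge0$ and $k\in\mathbb Z$, the truncations $f_k=\min\{(f-2^k)_+,2^k\}$ satisfy
\begin{equation}\label{trunc}
\sum_kf_k=f,\qquad\sum_k\E(f_k)=\E(f).
\end{equation}
The next lemma is standard \cite{Ma,BCLS}.

\begin{lemma}\label{FK-Sob}
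Let $\nu>2$. Then $\kappa_\omega(v)\le12S_\nu(\omega)v^{2/\nu}$. Conversely, if $\kappa_\omega(v)\le Lv^{2/\nu}$ for all $v\le\frac12$, then $S_\nu(\omega)\le C(\nu)L$.
\end{lemma}
\begin{proof}
Put $q=2\nu/(\nu-2)$. Let $f\ge0$ with $\mu_\omega\{f>0\}\le\frac12$. Then $\bar f\le2^{-1/2}\|f\|_q$, so $\|f\|_q^2\le12S_\nu\E(f)$. H\"older's inequality gives the first claim.

For the converse, put $m_k=\mu_\omega\{f>2^k\}$ and $a_k=2^{qk}m_k$. Testing with $f_k$ gives $4^km_{k+1}\le Lm_k^{2/\nu}\E(f_k)$. Since $q-2=2q/\nu$, this reads $a_{k+1}\le2^qL\,a_k^{2/\nu}\E(f_k)$. Summing over $k$, we get $(\sum a_k)^{2/q}\le2^qL\,\E(f)$. Also $\|f\|_q^q\le2^q\sum a_k$. For a general function, subtract a median and apply this to the positive and negative parts.
\end{proof}

\section{Complex Monge-Amp\`ere equation and domination by capacity}

\subsection{$L^\infty$-estimate for CMA}

The following is Ko{\l}odziej's estimate. We include the proof to show what the constant depends on.

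\begin{lemma}\label{Linfty}
Assume that $\mu_\omega$ is $h$-dominated, that $b_\theta(\mu_\omega)\le b$, and that {\rm(\ref{I1})} holds. There is $M=M(h,b)$ such that every smooth $u\in\Psh(\theta)$ with $\sup u=0$ and $\MA_\theta(u)\le2\mu_\omega$ satisfies $\V-M\le u\le\V$.
\end{lemma}
\begin{proof}
By (\ref{I1}) there is $v_0$ with $h(v_0)\le\frac14$. Put
$$v_j=2^{-j}v_0,\qquad r_j=4h(v_j),\qquad t_0=b/v_0,\qquad t_{j+1}=t_j+r_j,$$
and $m(t)=\mu_\omega\{u<\V-t\}$. Chebyshev's inequality gives $m(t_0)\le v_0$. If $m(t_j)\le v_j$, then (\ref{dominated}) and (\ref{sublevel}) give
$$m(t_{j+1})\le h(v_j)^n\cdot r_j^{-n}\cdot2v_j\le v_{j+1}.$$
The limit $M=\lim t_j$ is finite by (\ref{I1}). The open set $\{u<\V-M\}$ has measure zero, so it is empty.
\end{proof}

\subsection{Two auxiliary equations}

The first equation handles sets of small measure.

\begin{lemma}\label{aux}
Let $\eta$ be a K\"ahler metric and let $s>0$. Let $\varrho$ be a measure with smooth nonnegative density and mass $v<1$. Then there is a smooth function $\psi$ with $\eta+dd^c\psi>0$ and
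\begin{equation}\label{auxeq}
\MA_\eta(\psi)=\varrho+e^{\psi/s}\mu_\eta .
\end{equation}
It satisfies $\psi\le0$ and
\begin{equation}\label{auxmass}
\int_{\{\psi<-s\}}\MA_\eta(\psi)\le2v .
\end{equation}
\end{lemma}
\begin{proof}
By \cite[Theorem 4]{Ya}, an equation $\MA_\eta(\psi)=e^{H(x,\psi)}\mu_\eta$, with $H$ smooth and increasing in its second variable, has a smooth solution provided $\int e^{H(x,\psi_0)}d\mu_\eta=1$ for some smooth $\psi_0$. Here we take the constant $\psi_0=s\log(1-v)$.

At a maximum of $\psi$ we have $\MA_\eta(\psi)\le\mu_\eta$, so $\psi\le0$. Integrating (\ref{auxeq}) gives $\int(1-e^{\psi/s})d\mu_\eta=v$, and the integrand is nonnegative. On $\{\psi<-s\}$ we have $e^{\psi/s}\le1-e^{\psi/s}$. So each term on the right of (\ref{auxeq}) has mass at most $v$ on this set.
\end{proof}

The second equation handles sets of measure up to $\frac12$.

\begin{lemma}\label{large}
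Let $E$ be compact, with $\mu_\omega(E)\le\frac12$. There is a K\"ahler metric $\omega+dd^c\psi$ with $\MA_\omega(\psi)\le\frac32\mu_\omega$ on $X$ and $\Delta\psi\ge\frac13$ on $E$.
\end{lemma}
\begin{proof}
Choose a smooth function $0<g\le\frac32$ with $g=\frac32$ on $E$ and $\int g\,d\mu_\omega=1$. Solve $\MA_\omega(\psi)=g\mu_\omega$. By the arithmetic-geometric mean inequality, $\Delta\psi\ge n(g^{1/n}-1)\ge\log g$, and $\log\frac32>\frac13$.
\end{proof}

\subsection{From capacity to the Faber-Krahn function}

The next inequality holds for every K\"ahler metric. The capacity is that of $\omega$ itself, and the constant is absolute.

\begin{proposition}\label{key}
Let $f\ge0$ be Lipschitz and put $\Omega=\{f>0\}$. Let $0<a\le\frac1{1600}$, and assume that $\mu_\omega(U)\le a^n\Ca_\omega(U)$ for all open $U\subset\Omega$. Then
$$\int_Xf^2d\mu_\omega\le\frac{1600\,a}{n}\cdot\E(f).$$
\end{proposition}
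\begin{proof}
Write $\mu=\mu_\omega$. Put $N=200$ and $s=8Na\le1$.

{\bf Step 1.} Let $E\subset\Omega$ be compact, with $\mu(E)>0$. We construct a barrier that is small on half of $E$.

Choose a smooth function $0\le\chi\le1$ with $\chi=1$ on $E$ and $\int\chi\,d\mu\le2\mu(E)$. Since $\mu(\Omega)\le a^n$, the measure $\varrho=N^n\chi\mu$ has mass at most $2(Na)^n<1$. Let $\psi\le0$ solve (\ref{auxeq}) with $\eta=\omega$. By (\ref{sublevel}) and (\ref{auxmass}),
$$s^n\Ca_\omega\{\psi<-2s\}\le4N^n\mu(E).$$
Apply the hypothesis to $U=\Omega\cap\{\psi<-2s\}$. This gives $\mu(U)\le4\cdot8^{-n}\mu(E)\le\frac12\mu(E)$. Hence
\begin{equation}\label{half}
\mu\big(E\cap\{\psi\ge-2s\}\big)\ge\tfrac12\mu(E).
\end{equation}

{\bf Step 2.} For every Lipschitz function $g$ with $g\ge1$ on $E$,
\begin{equation}\label{weak}
\mu(E)\le\frac6N\Big(\int_Xg^2d\mu+\frac sn\,\E(g)\Big).
\end{equation}

We have $\Delta\psi+n>0$ on $X$. On $E$, the arithmetic-geometric mean inequality gives $\Delta\psi+n\ge nN$. Apply (\ref{Hardy}) with $w=s-\psi\ge s$, and note that $w\le3s$ on the set in (\ref{half}). We obtain
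$$\frac{nN}{3s}\cdot\frac{\mu(E)}2\le\int_Xg^2\,\frac{\Delta\psi+n}{s-\psi}\,d\mu\le\E(g)+\frac ns\int_Xg^2d\mu,$$
which is (\ref{weak}). The inequality is trivial if $\mu(E)=0$.

{\bf Step 3.} Apply (\ref{weak}) to $E_k=\{f\ge2^{k+1}\}$ and $g=2^{-k}f_k$. Multiply by $4^k$ and sum over $k$. Pointwise we have $\sum4^k\mathbf 1_{E_k}\ge f^2/16$ and $\sum f_k^2\le f^2$. So (\ref{trunc}) gives
$$\int_Xf^2d\mu\le\frac{96}N\Big(\int_Xf^2d\mu+\frac sn\,\E(f)\Big).$$
Since $96/N<\frac12$, we conclude that $\int f^2d\mu\le\frac sn\E(f)$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{FK})}]
Let $M$ be given by Lemma \ref{Linfty}. We first bound $\kappa_\omega(\frac12)$. Let $f\ge0$ with $\mu_\omega\{f>0\}\le\frac12$. Take $\psi$ from Lemma \ref{large} for $E=\{f\ge\epsilon\}$. Lemma \ref{Linfty} applies to $\varphi$ and, after normalization, to $\varphi+\psi$. So $\osc\psi\le2M$. Apply (\ref{Hardy}) to $(f-\epsilon)_+$ with $w=\sup\psi-\psi+\epsilon$, and let $\epsilon\to0$. We get $\kappa_\omega(\frac12)\le6M$.

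Now fix $v\le\frac12$ and put $a=(1+M)h(v)$. By (\ref{dominated}) and Lemma \ref{compare}, $\mu_\omega(U)\le a^n\Ca_\omega(U)$ for all open $U$ with $\mu_\omega(U)\le v$. If $a\le\frac1{1600}$, Proposition \ref{key} gives $\kappa_\omega(v)\le1600a$. Otherwise $\kappa_\omega(v)\le6M\le9600Ma$. In both cases $\kappa_\omega(v)\le10^4(1+M)^2h(v)$.
\end{proof}

\section{Green's function and geometric bound}

\subsection{Green's function, diameter and volume of geodesic balls}

The passage from the Faber-Krahn function to geometry is a classical level set argument; see \cite{Ma,Gr}.

\begin{lemma}\label{linear}
Put $\kappa_j=\kappa_\omega(2^{-j})$ and $\Sigma=\sum_{j\ge1}\kappa_j$. Then
$$G_x\ge-4\Sigma,\qquad\int_X|\nabla G_x|\,d\mu_\omega\le\sqrt{2\Sigma}+\sum_{j\ge1}\sqrt{2\kappa_j}.$$
If $v=\mu_\omega(B_r(x))\le\frac12$, then $r\le\sum_{j\ge0}\sqrt{2\kappa_\omega(2^{-j}v)}$.
\end{lemma}
\begin{proof}
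Write $G=G_x$ and $\mu=\mu_\omega$. For a Lipschitz function $f$ that is constant near $x$,
\begin{equation}\label{Green}
\int_X\langle\nabla f,\nabla G\rangle\,d\mu=f(x)-\bar f.
\end{equation}

Let $t_1$ be a median of $G$. Put $\tau_j=2^{j+1}\kappa_j$ and $t_{j+1}=t_j+\tau_j$. By (\ref{Green}), the function $f=\min\{(G-t_j)_+,\tau_j\}$ has $\E(f)\le\tau_j$. If $\mu\{G>t_j\}\le2^{-j}$, it follows that $\tau_j^2\mu\{G>t_{j+1}\}\le\kappa_j\tau_j$. By induction $\mu\{G>t_j\}\le2^{-j}$ for all $j$. Therefore
$$\int_X(G-t_1)_+d\mu\le2\Sigma,\qquad\int_{\{t_j<G\le t_{j+1}\}}|\nabla G|\,d\mu\le(2^{-j}\tau_j)^{1/2}=\sqrt{2\kappa_j}.$$
Since $G$ has mean zero, $t_1\ge-2\Sigma$.

Next put $s_1=t_1$ and $s_{j+1}=s_j-2\kappa_j$. By (\ref{Green}), the function $f=\min\{(s_j-G)_+,2\kappa_j\}$ has $\E(f)=\bar f\le2\kappa_j\mu\{G<s_j\}$. The same induction gives $\mu\{G<s_j\}\le2^{-j}$. So $G\ge t_1-2\Sigma\ge-4\Sigma$. Moreover (\ref{Green}) gives $\E(\min\{G,t_1\})\le2\Sigma$, which completes the gradient bound.

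For the last claim put $v_j=2^{-j}v$, $\rho_j=\sqrt{2\kappa_\omega(v_j)}$, $r_0=r$ and $r_{j+1}=r_j-\rho_j$. Suppose $r>\sum\rho_j$. If $\mu(B_{r_j}(x))\le v_j$, the test function $\min\{(r_j-d(x,\cdot))_+,\rho_j\}$ gives $\rho_j^2\mu(B_{r_{j+1}}(x))\le\kappa_\omega(v_j)v_j$. Thus $\mu(B_{r_j}(x))\le v_j$ for all $j$. Then a ball of positive radius has measure zero, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}]
Combine (\ref{FK}) with Lemma \ref{linear}. Since $h$ is monotone, the sums are bounded by the corresponding integrals. For the diameter, take two disjoint balls of radius $\frac12\diam(X,\omega)$. One of them has measure at most $\frac12$.
\end{proof}

\subsection{Characterization of the Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Condition (\ref{power}) says that $\mu_\omega$ is $h$-dominated with $h(v)=A^{1/n}v^{2/\nu}$. Apply (\ref{FK}) and Lemma \ref{FK-Sob}.

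(b) By Lemmas \ref{FK-Sob} and \ref{linear}, $G_x\ge-C(\nu)S$. Every $u\in\Psh(\omega)$ has $\Delta u\ge-n$, so Green's formula gives
\begin{equation}\label{mean}
\sup u\le\int_Xu\,d\mu_\omega+C_1,\qquad C_1=nC(\nu)S.
\end{equation}
Applied to $\V-\varphi$, this gives $\V-M\le\varphi\le\V$ with $M=b+C_1$. Now let $w\in\Psh(\theta)$ with $\sup w=0$. Since $\varphi\le0$ we have $\sup(w-\varphi)\ge0$, and (\ref{mean}) gives $\int(\varphi-w)d\mu_\omega\le C_1$. Hence $b_\theta(\mu_\omega)\le b+C_1$.

Let $E$ be compact, and let $u$ be the upper semicontinuous regularization of
$$\sup\{w\in\Psh(\omega)\,|\,w\le0\mbox{ on }X,\ w\le-1\mbox{ on }E\}.$$
By \cite{BT,GZ}, we have $-1\le u\le0$, $u=-1$ almost everywhere on $E$, and $\MA_\omega(u)=0$ on $\{u<0\}\setminus E$. Integration by parts, keeping only the gradient term that contains $\omega^{n-1}$, gives
$$\Ca_\omega(E)\ge\int_X(-u)\MA_\omega(u)\ge|\bar u|+\frac1n\,\E(u).$$
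Since $\bar u^2\le|\bar u|$, the Sobolev inequality yields
$$\mu_\omega(E)^{1-\frac2\nu}\le\|u\|_{2\nu/(\nu-2)}^2\le2S\,\E(u)+2|\bar u|\le2(nS+1)\Ca_\omega(E).$$
Now use Lemma \ref{compare}, and exhaust $U$ by compact sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transfer}]
Apply Theorem \ref{main}(b) to the metric $\omega_1$, with $\theta=\omega_1$. This bounds $b_{\omega_1}(\mu_{\omega_1})$ and gives $\mu_{\omega_1}(U)^{1-2/\nu}\le C\Ca_{\omega_1}(U)$. By H\"older's inequality, $\mu_\omega(U)\le K\mu_{\omega_1}(U)^{1-1/p}$. Since
$$1-\frac{2n}{\nu'}=\frac{1-2/\nu}{1-1/p},$$
the measure $\mu_\omega$ satisfies (\ref{power}) with $\nu'$ in place of $\nu$. Lemma \ref{b-bound} bounds $b_{\omega_1}(\mu_\omega)$. Theorems \ref{main}(a) and \ref{geometry} now apply.
\end{proof}

\subsection{Optimality for every density}

Let $\mu=F\mu_{\omega_0}$ be as in Theorem \ref{every}, and write $\Ca=\Ca_{\omega_0}$. From a set of small capacity we construct a metric with a small Dirichlet eigenvalue.

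\begin{proposition}\label{trap}
There are $c>0$ and $K_0\ge4$, depending only on $(X,\omega_0)$, with the following property. For every open $U$ with $0<\mu(U)\le\frac12$ there is $\omega\in\K(\mu,K_0)$ such that
$$\kappa_\omega(\mu(U))\ge c\cdot\Big(\frac{\mu(U)}{\Ca(U)}\Big)^{1/n}.$$
\end{proposition}
\begin{proof}
{\bf Step 1.} For each $x\in X$ there is a smooth semipositive form in $[\omega_0]$ that vanishes near $x$.

Take coordinates $z$ centered at $x$, a local potential $\rho$ of $\omega_0$, and a cut-off function $\zeta$ equal to $1$ near $x$. For small $\delta>0$ the function $\delta\zeta\log|z|$ is $\omega_0$-psh. Inside the chart, replace it by its regularized maximum with $-\rho-C$, where $C$ is large. The result is a smooth $\omega_0$-psh function on $X$ that equals $-\rho-C$ near $x$. It defines the required form.

By compactness there are coordinate balls $W_j'\Subset W_j$, for $1\le j\le N$, and smooth semipositive forms $\gamma_j\in[\omega_0]$ with the following properties. The $W_j'$ cover $X$. On $W_j$ we have $\gamma_j=0$ and $\omega_0=dd^c\rho_j$, with $\rho_j\le0$ bounded. Choose $K_0\ge4$ so that $(\gamma_j+\omega_0)^n\le(K_0-1)\omega_0^n$ for all $j$. By (\ref{local}) there is $C_0$ such that
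$$\Ca(E,W_j)\le C_0\Ca(E)\int_X\omega_0^n\quad\mbox{for all open }E\subset W_j'.$$

{\bf Step 2.} Construction of the metric.

Choose $j$ with $\mu(U\cap W_j')\ge\mu(U)/N$, and put $v=\mu(U)/(2N)$. Since $F$ is lower semicontinuous, there is a measure $0\le\varrho\le\mu$ of mass $v$ with smooth density and compact support in $U\cap W_j'$. Define $s>0$ by
\begin{equation}\label{choice}
(3s)^nC_0\Ca(U)=\frac v2 .
\end{equation}
Choose $0<\epsilon<1$ with $\epsilon\rho_j\ge-s$ on $W_j$, and put $\eta=(1-\epsilon)\gamma_j+\epsilon\omega_0$. Let $\psi\le0$ solve (\ref{auxeq}), and put $\omega=\eta+dd^c\psi$. Then
$$\varrho\le\mu_\omega\le\varrho+\mu_\eta\le K_0\mu .$$

{\bf Step 3.} The potential is deep on half of the mass of $\varrho$.

On $W_j$ we have $\omega=dd^cw$, where $w=\psi+\epsilon\rho_j\le0$. On the open set $O=U\cap W_j'\cap\{\psi>-2s\}$ we have $w>-3s$. Testing the capacity with $\max\{w/(3s),-1\}$ gives
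$$\varrho(O)\le\mu_\omega(O)\le(3s)^nC_0\Ca(U)=\frac v2 .$$
Hence $\mu_\omega\{\psi\le-2s\}\ge\varrho\{\psi\le-2s\}\ge v/2$.

{\bf Step 4.} The test function.

Put $f=\min\{(-\psi-s)_+,s\}$. By (\ref{auxmass}), $\mu_\omega\{f>0\}\le2v\le\mu(U)$. In the metric $\omega$ we have $\Delta\psi=n-\tr_\omega\eta\le n$. Therefore
$$\E(f)=\int_Xf\,\Delta\psi\,d\mu_\omega\le2nsv,\qquad\int_Xf^2d\mu_\omega\ge\frac{s^2v}2 .$$
So $\kappa_\omega(\mu(U))\ge s/(4n)$, and (\ref{choice}) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Since $\mu$ is absolutely continuous, an open set $U$ has open subsets of every measure in $(0,\mu(U)]$. We use this several times.

(a) Proposition \ref{trap} gives (\ref{lower}). For the upper bound, let $\omega\in\K(\mu,K)$ and let $U$ be open and nonempty. Choose an open $U'\subset U$ with $\mu(U')=\mu_\omega(U)/K$. Then
$$\mu_\omega(U)=K\mu(U')\le K\cdot h_\mu\big(\mu_\omega(U)/4\big)^n\cdot\Ca(U).$$
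So $\mu_\omega$ is $h$-dominated with $h(v)=K^{1/n}h_\mu(v/4)$. Apply Lemma \ref{b-bound} and (\ref{FK}).

(b) The capacity inequality implies the Sobolev bound, by Lemma \ref{b-bound} and Theorem \ref{main}(a). Conversely, suppose that $S_\nu$ is bounded. Then Lemma \ref{FK-Sob} and (\ref{lower}) give $h_\mu(v)\le Cv^{2/\nu}$. This is the required inequality when $\mu(U)\le\frac12$. A larger set contains an open set of measure $\frac12$, so its capacity is bounded below. As $\mu$ is finite, the inequality holds for all $U$.

It remains to prove the statement on Green's functions. Assume first that $|\varphi|\le M$ on $\K(\mu,2K)$, and let $\omega\in\K(\mu,K)$. This direction follows \cite{GPS,GT}. Let $w$ be either $-G_x$ or a smooth function with $\Delta w\ge-1$, and let $m$ be a median of $w$. For $t>m$, take $\psi$ from Lemma \ref{large} for $E=\{w\ge t\}$. Then $\osc\psi\le2M$, and $w+3\psi$ is subharmonic on $\{w>t\}$. The maximum principle gives
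\begin{equation}\label{median}
\sup w\le m+6M.
\end{equation}
Let $g$ be smooth with $|g|\le\frac12$, and put $u(x)=\int G_x\,g\,d\mu_\omega$. Then $\bar u=0$ and $|\Delta u|\le1$. Applying (\ref{median}) to $\pm u$ gives $|u|\le12M$. Thus $\int|G_x|d\mu_\omega\le24M$, and any median of $-G_x$ is at most $48M$. Now (\ref{median}) gives $G_x\ge-54M$.

Conversely, assume that $G_x\ge-A$ on $\K(\mu,K)$, where $K\ge K_0$. Then $\int|G_x|d\mu_\omega\le2A$. By Schur's test $\int(f-\bar f)^2d\mu_\omega\le2A\,\E(f)$, so $\kappa_\omega(\frac12)\le4A$. By (\ref{lower}), $\min\{\mu(U),\frac12\}\le C\Ca(U)$ for all open $U$. Together with (\ref{CLN}), this gives a number $t$, independent of $\omega$, such that $\mu_\omega\{\varphi<-t\}\le\frac12$. Put $f=(-\varphi-t)_+$. Since $\Delta\varphi\le n$,
$$\bar f^{\,2}\le\int_Xf^2d\mu_\omega\le4A\int_Xf\,\Delta\varphi\,d\mu_\omega\le4nA\bar f.$$
So $\int(-\varphi)d\mu_\omega\le t+4nA$, and Green's formula gives $-\varphi\le t+5nA$.
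\end{proof}

\section{Examples}

\subsection{Densities in Orlicz space}

\begin{example}\label{Orlicz}
Let $\theta\le A\omega_0$ and $\mu_\omega=F\mu_{\omega_0}$. Suppose that $F$ is bounded in $L^\Phi$, where $\Phi(t)=t(\log t)^n(\log\log t)^p$ for large $t$, and $p>0$. The uniform exponential integrability of $A\omega_0$-psh functions and Young's inequality bound $b_\theta(\mu_\omega)$. By \cite[Sections 3.1 and 5.3]{ZZ},
$$\mu_\omega(U)\le C\cdot\Ca_\theta(U)\cdot\Big(\log\frac2{\Ca_\theta(U)}\Big)^{-p}.$$
Consider separately the cases $\Ca_\theta(U)\ge\mu_\omega(U)^{1/2}$ and $\Ca_\theta(U)<\mu_\omega(U)^{1/2}$. We find that $\mu_\omega$ is $h$-dominated with $h(v)=C(\log\frac2v)^{-p/n}$. Condition (\ref{I1}) becomes $p>n$, and (\ref{I2}) becomes $p>2n$. The same computation with more iterated logarithms gives the diameter bound of \cite[Theorem 1.4]{ZZ}.
\end{example}

\subsection{Logarithmic poles along a divisor}

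\begin{lemma}\label{logcap}
Let $p>2$, and suppose that at most $k_0$ components of $D$ pass through any point. Then every nonempty open set $U$ satisfies
$$\mu_p(U)\le C\cdot\Ca_{\omega_0}(U)^{p-1}\cdot\big(1+|\log\Ca_{\omega_0}(U)|\big)^{k_0-1}.$$
\end{lemma}
\begin{proof}
By (\ref{local}) it suffices to work in a unit polydisc $W$ in which $D=\{z_1\cdots z_k=0\}$. Put $t_j=-\log|z_j|^2$. Let $E$ be an open subset of $\{t_1>1,\dots,t_n>1\}$, and put $c=\Ca(E,W)$. The case $k=0$ follows from (\ref{local}), so assume $k\ge1$.

For $i\in\mathbb Z_{\ge0}^k$, let $E_i$ be the part of $E$ where $2^{i_j}<t_j<2^{i_j+1}$ for all $j\le k$. These sets cover $E$ up to a null set. Consider the proper map
$$\pi:W\to W,\qquad\pi(z)=\big(z_1^{2^{i_1}},\dots,z_k^{2^{i_k}},z_{k+1},\dots,z_n\big),$$
of degree $2^{|i|}$. The relative extremal function of $\pi^{-1}(E_i)$ is the pull-back of that of $E_i$, as one sees by taking the maximum of a competitor over the deck group. The capacity of a relatively compact open set is the total Monge-Amp\`ere mass of this function \cite{BT}. Hence $\Ca(\pi^{-1}(E_i),W)\le2^{|i|}c$.

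The volume form $\lambda=\prod_{j\le k}|z_j|^{-2}t_j^{-2}\,dV$ satisfies $\pi^*\lambda=\lambda$. On $\pi^{-1}(E_i)$ we have $1<t_j<2$ for $j\le k$, so $\lambda\le C\,dV$ there. By (\ref{local}) with $m=p$,
$$2^{|i|}\lambda(E_i)=\lambda(\pi^{-1}(E_i))\le C\min\big\{1,(2^{|i|}c)^p\big\}.$$
On $E_i$ we have $\mu_p\le C\,2^{(2-p)|i|}\lambda$. Grouping the terms with $|i|=l$, we obtain
$$\mu_p(E)\le C\sum_{l\ge0}(l+1)^{k-1}2^{(1-p)l}\min\{1,2^{pl}c^p\}\le Cc^{p-1}(1+|\log c|)^{k-1}.$$
This proves the lemma.
\end{proof}

From now on, $\zeta:\mathbb R\to[0,1]$ is a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\begin{proof}[Proof of Theorem \ref{divisor}]
Let $p>2$, and note that $1-2n/\nu_p=1/(p-1)$. Lemma \ref{logcap} and Theorem \ref{every}(b) bound $S_\nu$ for $\nu>\nu_p$, and also for $\nu=\nu_p$ when $D$ is smooth. Lemma \ref{b-bound} and Theorem \ref{geometry} bound the diameter.

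Put $t=-\log|\sigma_1|^2$. A small positive multiple of $-t$ is $\omega_0$-psh. So (\ref{CLN}) gives $\Ca_{\omega_0}\{t>T\}\le C/T$ for large $T$, while $\mu_p\{t>T\}\ge cT^{1-p}$. By Theorem \ref{every}(b), $S_\nu$ is not bounded for $2n<\nu<\nu_p$. The same holds for smaller $\nu$, since $S_\nu$ is nonincreasing in $\nu$.

Now let $p\le2$. Choose a function $\chi_T$ on $(0,\infty)$ that is constant on $[2T,\infty)$ and has $\chi_T''(t)=t^{-2}\zeta(t/T)$. Then $|\chi_T'|\le1/t$, and $\chi_T(t)$ is smooth on $X$. Off $D_1$, the form $dd^ct$ is the restriction of a smooth form on $X$. So, for a small $\delta>0$ independent of $T$, the form $\omega_T=\omega_0+\delta\,dd^c\chi_T(t)$ satisfies
$$\tfrac12\omega_0\le\omega_T-\delta\chi_T''(t)\sqrt{-1}\partial t\wedge\bar\partial t\le2\omega_0.$$
Since $|\partial t|^2_{\omega_0}\le C|\sigma_1|^{-2}$, we get $\mu_{\omega_T}\le K\mu_p$ with $K$ independent of $T$. The function $\log\min\{t,T\}$ is $\delta^{-1/2}$-Lipschitz for $\omega_T$. Hence $\diam(X,\omega_T)\ge\sqrt\delta\log T-C$, which is unbounded.
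\end{proof}

\subsection{The endpoint $p=\nu/2$}

\begin{example}\label{endpoint}
Let $\nu>2$ and $\nu\ge2n$. We show that the diameter bound in Corollary \ref{transfer} fails for $p=\nu/2$.

First let $n=1$. Take $X=\mathbb P^1$ and a section $\sigma$ vanishing at one point, scaled so that $t=-\log|\sigma|^2\ge3$. Define $a>2$ by $\nu=2(a-1)/(a-2)$. Put
$$\alpha_T=c_T\Big(1+\frac{\zeta(t/T)}{|\sigma|^2t^a}\Big)\omega_{FS},\qquad\beta_T=c_T'\Big(1+\frac{\zeta(t/T)}{|\sigma|^2t^2\log t}\Big)\omega_{FS}.$$
The constants are chosen so that both forms lie in $[\omega_{FS}]$, and they stay between two positive numbers. By Theorem \ref{divisor}, $S_\nu(\alpha_T)\le C$. The ratio $F_T=\beta_T/\alpha_T$ is at most $C(1+t^{a-2}/\log t)$. Since $(a-2)\nu/2=a-1$,
$$\int F_T^{\nu/2}\alpha_T\le C+C\int_3^\infty\frac{dt}{t(\log t)^{\nu/2}}\le C.$$
On the other hand,
$$\diam(\mathbb P^1,\beta_T)\ge c\int_3^T\frac{dt}{t\sqrt{\log t}}-C\longrightarrow\infty.$$

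For $n\ge2$, take the product of both metrics with $(\mathbb P^{n-1},\ell\,\omega_{FS})$, where $\ell=\ell(T)\le1$. The ratio of the volume forms is unchanged, and the diameter is still unbounded. It remains to bound the Sobolev constant of the product with $\alpha_T$.

By Varopoulos' theorem \cite[Section 2.4]{Da}, a bound on $S_\nu$ is equivalent to a lower bound on the first nonzero eigenvalue together with a bound $H_\tau\le C\tau^{-\nu/2}$ for $\tau\le1$. Here $H_\tau$ is the heat kernel with respect to the probability measure. The eigenvalue bound passes to the product. The heat kernel of $\alpha_T$ is at most $\min\{C\tau^{-\nu/2},C_T\tau^{-1}\}$, and that of the second factor is at most $C\max\{1,\ell/\tau\}^{n-1}$. Choose $\ell$ with $C_T\ell^{n-1}\le1$. The product of the two kernels is then at most $C\tau^{-\nu/2}$ for $\tau\ge\ell$. For $\tau\le\ell$ it is at most $C\tau^{-n}\le C\tau^{-\nu/2}$. This gives the required bound.

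Finally, if (\ref{converse}) held with an exponent smaller than $1-2/\nu$, the proof of Corollary \ref{transfer} would apply with $p=\nu/2$. So that exponent is optimal.
\end{example}

\begin{thebibliography}{99}
\bibitem{BZ} P. Badiane and A. Zeriahi, \emph{The eigenvalue problem for the complex Monge-Amp\`ere operator}, J. Geom. Anal. 33 (2023).
\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995).
\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).
\bibitem{Be} R. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).
\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).
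\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem{DL} E. Di Nezza and C. H. Lu, \emph{Complex Monge-Amp\`ere equations on quasi-projective varieties}, J. Reine Angew. Math. 727 (2017).
\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).
\bibitem{FGS} X. Fu, B. Guo and J. Song, \emph{Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. 765 (2020).
\bibitem{FO} M. Fukushima and M. Okada, \emph{On Dirichlet forms for plurisubharmonic functions}, Acta Math. 159 (1987).
\bibitem{Gr} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP, 2009.
\bibitem{GGZ} V. Guedj, H. Guenancia and A. Zeriahi, \emph{Diameter of K\"ahler currents}, J. Reine Angew. Math. (2025).
\bibitem{GL} V. Guedj and C. H. Lu, \emph{Uniform estimates: from Yau to Ko{\l}odziej}, arXiv:2502.02313.
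\bibitem{GT} V. Guedj and T. D. T\^o, \emph{K\"ahler families of Green's functions}, J. \'Ec. polytech. Math. (2025).
\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005).
\bibitem{GPSS1} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{GPSS2} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.
\bibitem{GPSS3} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry II: removing the small degeneracy assumption}, Math. Z. 308 (2024).
\bibitem{GPS} B. Guo, D. H. Phong and J. Sturm, \emph{Green's functions and complex Monge-Amp\`ere equations}, arXiv:2202.04715.
\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023).
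\bibitem{Ko98} S. Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).
\bibitem{Ko03} S. Ko{\l}odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).
\bibitem{Li} Y. Li, \emph{On collapsing Calabi-Yau fibrations}, J. Differential Geom. 117 (2021).
\bibitem{Lio} P.-L. Lions, \emph{Two remarks on Monge-Amp\`ere equations}, Ann. Mat. Pura Appl. 142 (1985).
\bibitem{Ma} V. Maz'ya, \emph{Sobolev spaces}, second edition, Springer, 2011.
\bibitem{Vu} D.-V. Vu, \emph{Uniform diameter and non-collapsing estimates for K\"ahler metrics}, preprint, 2024.
\bibitem{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).
\bibitem{ZZ} L. Zhang and Z. Zhang, \emph{Complex Monge-Amp\`ere equation in Orlicz space and Diameter Bound}, arXiv:2601.09893.
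\end{thebibliography}

\end{document}
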